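\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of quasiconformal uniformization for planar trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ioannidis and Vellis recently proved that a planar quasiconformal tree with uniform branch separation can be mapped, by a quasiconformal homeomorphism of the plane, onto a semi-geodesic tree of Hausdorff dimension arbitrarily close to 1. We give a short proof of this theorem and of its topological counterpart, with the same control on the constants. We cut the tree into arcs, give each arc a length, and redraw the arcs as line segments. One modulus estimate and the Beurling--Ahlfors theorem then extend the resulting map to the plane. Neither a universal tree nor a Whitney decomposition is needed.
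\end{abstract}

\maketitle

\section{Introduction}

How regular can a planar continuum be made by a quasiconformal change of coordinates? For arcs, the answer dates from the 1960s. A continuum $X\subset\C$ is \emph{$C$-bounded turning} if any two points $x,y\in X$ lie in a subcontinuum of diameter at most $C|x-y|$. After the work of Ahlfors \cite{Ahl63} on Jordan curves, Rickman proved the following.

\begin{thm}[\cite{Ric66}]\label{thm:Rickman}
An arc in $\C$ can be mapped onto a line segment by a quasiconformal homeomorphism of $\C$ exactly when it is bounded turning.
\end{thm}

In this paper a \emph{tree} is a locally connected continuum $T\subset\C$ that has more than one point and contains no Jordan curve. The components of $T\setminus\{p\}$ are the \emph{branches} at $p$. A \emph{leaf} is a point with one branch, and a \emph{branch point} is a point with at least three. The \emph{valence} of $T$ is the supremum of the number of branches at a point. Bounded turning trees are also called \emph{quasiconformal trees}.

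Bonk and Meyer \cite{BM20} showed that a quasiconformal tree is quasisymmetric to a geodesic tree of dimension close to 1, but their target is an abstract metric space. The planar version of their theorem involves two further notions, taken from \cite{IV26} and \cite{BM22} respectively.

\begin{definition}
A tree $T$ is \emph{semi-geodesic} with constant $c$ if the arc of $T$ between any two points $x,y$ has length at most $c|x-y|$, and every point of $T$ other than a leaf is an interior point of a line segment contained in $T$.
\end{definition}

\begin{definition}
For a branch point $p$, let $H_T(p)$ be the diameter of the third largest branch at $p$. The tree $T$ has \emph{$C$-uniform branch separation} if
\[ |p-q|\geq C^{-1}\min\{H_T(p),H_T(q)\} \]
for all distinct branch points $p,q$.
\end{definition}

Our purpose is to give a short proof of the main theorem of Ioannidis and Vellis \cite[Theorem 1.5]{IV26}, in its quantitative form \cite[Theorem 6.3]{IV26}.

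\begin{thm}\label{thm:main}
Let $m\geq2$ and $\epsilon>0$, and let $T$ be a tree of valence at most $m$.
\begin{enumerate}
\item There is a homeomorphism $f:\C\to\C$ such that $f(T)$ is semi-geodesic with constant $2m$ and $\dim_H f(T)<1+\epsilon$.
\item If $T$ is $C$-bounded turning and has $C$-uniform branch separation, then $f$ can be chosen $K$-quasiconformal, where $K$ depends only on $C$, $m$ and $\epsilon$.
\end{enumerate}
\end{thm}

\subsection{Extending maps of trees}
As in \cite{IV26}, we first define the map on $T$ and then extend it. An embedding of a tree in $\C$ is \emph{branch-orientation-preserving} if it keeps the counterclockwise cyclic order of the branches at every branch point. The extension step is \cite[Theorem 1.7(1)]{IV26}, which we also reprove.

\begin{thm}\label{thm:ext}
Let $T$ be a $C$-bounded turning tree, and let $g:T\to\C$ be an $\eta$-quasisymmetric branch-orientation-preserving embedding. Then $g$ extends to an orientation preserving $K$-quasiconformal homeomorphism of $\C$, where $K$ depends only on $C$ and $\eta$.
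\end{thm}

\subsection{Earlier work}
The proof in \cite{IV26} starts from the embedding of $T$ in a universal tree \cite{CGIV26}, which itself rests on \cite{BM20}. It rearranges the image inside a catalogue of planar fractals, and extends the resulting map by building and matching Whitney-type decompositions of the two complements. We use none of these results. We do keep the idea, present in \cite{CGIV26,IV26}, of a model whose side branches are short and leave at multiples of a fixed angle.

Section \ref{sec:length} is a one-dimensional version of the construction of Bonk and Meyer \cite{BM20}, which generalizes the parametrization of arcs by Tukia and V\"ais\"al\"a \cite{TV80}. Three devices come from \cite{BM20}: nested nets that keep away from large branch points, the rule giving a third of a weight to each end, and a small factor on side branches. Branch separation lets us work on one arc at a time, and find the net points by a maximization in the manner of Ekeland \cite{Eke74}. A different decomposition of quasiconformal trees into arcs appears in \cite{DEV23}.

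The principle behind Theorem \ref{thm:ext} is not new. It belongs to the theory of John disks \cite{NV91,GNV94}, and Ero\u{g}lu, Rohde and Solomyak \cite{ERS10} applied \cite[Theorem 4.2]{GNV94} to trees; see also \cite{LR18}. We give a direct proof, by an extremal length argument of the kind used in \cite{Ahl63}.

\subsection{Overview of the paper}
Section \ref{sec:prelim} lists the classical results that we use. In Section \ref{sec:stems} we cut $T$ into arcs, called stems. In Section \ref{sec:model} we show that if the stems are given lengths satisfying a simple smallness condition, then drawing them as line segments produces a semi-geodesic tree of small dimension. In Section \ref{sec:length} we choose the lengths so that this drawing is quasisymmetric. Section \ref{sec:proofs} proves Theorems \ref{thm:ext} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
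For points $x,y$ of a tree $T$, we write $[x,y]$ for the unique arc of $T$ joining them. Thus $T$ is $C$-bounded turning if and only if $\diam[x,y]\leq C|x-y|$ for all $x,y$. A \emph{finite tree} is a tree that is a union of finitely many arcs. We use the following standard facts freely; see \cite[Chapter X]{Nad92} and \cite[Chapter V]{Why42}.
\begin{enumerate}[(T1)]
\item A connected subset of $T$ that contains $x$ and $y$ contains $[x,y]$. Hence the intersection of two connected subsets is connected.
\item If $S\subset T$ is a continuum, each component $B$ of $T\setminus S$ is a branch at a point $p\in S$, and $\overline B=B\cup\{p\}$. The retraction $T\to S$ that sends each such $B$ to its point $p$ is continuous.
\item For each $r>0$, a family of pairwise disjoint connected subsets of $T$ has only finitely many members of diameter at least $r$.
\end{enumerate}

Three arcs that start at $p$ and are otherwise disjoint have a counterclockwise cyclic order. Two arcs running from $p$ into the same branch share an initial piece. So the branches at $p$ are cyclically ordered, and the order can be read off from any arcs that enter them. For part (1) of Theorem \ref{thm:main}, and only there, we use the same classical theorem as \cite{IV26}.

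\begin{thm}[Adkisson--MacLane {\cite[Theorem 2]{AM40}}]\label{thm:AM}
Every branch-orientation-preserving embedding of a tree in $\C$ extends to a homeomorphism of $\C$.
\end{thm}

\subsection{Maps}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $g:T\to\C$ is \emph{$\eta$-quasisymmetric} if $|x-y|\leq t|x-z|$ implies $|g(x)-g(y)|\leq\eta(t)|g(x)-g(z)|$. It follows directly that, for compact sets $A,A'\subset T$ that meet,
\begin{equation}\label{eq:qsdiam}
\diam A\leq t\diam A' \quad\Longrightarrow\quad \diam g(A)\leq 2\eta(2t)\diam g(A'),
\end{equation}
and that $g(T)$ is $2\eta(C)$-bounded turning if $T$ is $C$-bounded turning. We also need four textbook results. The first is \cite[Theorem 10.19]{Hei01}; for the others see \cite{BA56,LV73}.
\begin{enumerate}[(Q1)]
\item If an embedding $g:T\to\C$ satisfies $|g(x)-g(y)|\leq\Lambda|g(x)-g(z)|$ whenever $|x-y|\leq|x-z|$, then it is $\eta$-quasisymmetric with $\eta$ depending only on $\Lambda$.
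\item Let $\tau$ be an increasing homeomorphism of $\R$ with $|\tau(J)|\leq M|\tau(I)|$ for all adjacent intervals $I,J$ of equal length. Its Beurling--Ahlfors extension $\hat\tau$ is a homeomorphism of the closed upper half-plane, $K(M)$-quasiconformal in the interior. Since $\hat\tau$ is defined by averaging, it commutes with $z\mapsto z+2\pi$ if $\tau$ does (compare \cite{Krz87}).
\item A homeomorphism of a planar domain that is $K$-quasiconformal outside a finite union of points and line segments is $K$-quasiconformal.
\item A sequence of $K$-quasiconformal homeomorphisms of $\C$ that agree at two points has a subsequence converging locally uniformly to a $K$-quasiconformal homeomorphism of $\C$.
\end{enumerate}

\section{Cutting a tree into arcs}\label{sec:stems}

From now on $T$ is a tree, scaled so that $\diam T=1$. We begin by finding, in any branch, an arc that has no large side branch near its far end.

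\begin{lem}\label{lem:ray}
Let $B$ be a branch at $p$. There is a leaf $e\in B$ of $T$ such that $\diam B\leq 8\diam[p,e]$, and every component of $B\setminus[p,e]$ has diameter at most $8\diam[x,e]$, where $x$ is the point at which it is attached.
\end{lem}

\begin{proof}
For $x\in\overline B$, consider the compact set $D(x)=\{y\in\overline B: x\in[p,y]\}$. Put $x_0=p$. Given $x_k$, let $y_k\in D(x_k)$ have maximal distance $R_k$ from $x_k$, and choose $x_{k+1}\in[x_k,y_k]$ with $|x_{k+1}-x_k|=R_k/2$. Since $y_k\in D(x_{k+1})$, we have $R_{k+1}\geq R_k/2>0$.

The arcs $[x_k,x_{k+1})$ are pairwise disjoint, so $R_k\to0$ by (T3). Hence the nested sets $D(x_k)$ shrink to a point $e$, and these arcs fill $[p,e)$. As $D(e)\subset\bigcap_kD(x_k)=\{e\}$, the point $e$ is a leaf. For $x\in[x_k,x_{k+1}]$,
\[ \diam D(x)\leq 2R_k\leq 4R_{k+1}=8|x_{k+1}-x_{k+2}|\leq 8\diam[x,e]. \]
This proves both claims, because $D(p)=\overline B$ and $D(x)$ contains every component attached at $x$.
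\end{proof}

We now define the \emph{stems} of $T$. Take two points of $T$ at distance $1$, and a point $o$ on the arc between them that is equidistant from both. The two branches at $o$ containing these points have diameter at least $1/2$. Lemma \ref{lem:ray} gives an arc in each, of diameter at least $1/16$. The union $\rho$ of these two arcs is the stem of generation $0$, and we put $B_\rho=T$.

Suppose that a stem $\gamma$ and a set $B_\gamma$ have been defined. Each component $B$ of $B_\gamma\setminus\gamma$ is a branch at an interior point $p$ of $\gamma$, and Lemma \ref{lem:ray} gives an arc $\alpha=[p,e]$ in $\overline B$. We call $\alpha$ a \emph{child} of $\gamma$; it is a stem of the next generation. We put $B_\alpha=B$ and call $p_\alpha=p$ the \emph{base} of $\alpha$.

The \emph{size} of a stem is $s(\gamma)=\diam B_\gamma$. It does not increase from parent to child, and $s(\gamma)\leq16\diam\gamma$. For $0<r\leq1$, let $T(r)$ be the union of the stems of size at least $r$.

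\begin{lem}\label{lem:stems}
\begin{enumerate}[(i)]
\item Only finitely many stems have size at least $r$, and $T(r)$ is a finite tree. Each component of $T\setminus T(r)$ is a set $B_\alpha$, where $s(\alpha)<r$ and the parent of $\alpha$ has size at least $r$.
\item A point on no stem is a leaf, and lies in some $B_\alpha$ of each generation. A point that is not a leaf is interior to exactly one stem, and is the base of every other stem containing it.
\item Let $\alpha$ be a child of $\gamma$. If an endpoint $q$ of $\gamma$ is a leaf, then $\diam[p_\alpha,q]\geq s(\alpha)/16$. Moreover, $H_T(p_\alpha)\geq s(\alpha)/16$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\rho$ and $\alpha\setminus\{p_\alpha\}$, for $\alpha\neq\rho$, are connected and pairwise disjoint. So (i) follows from (T3) and the construction.

A point $x$ on no stem lies in nested sets $B_{\alpha_1}\supset B_{\alpha_2}\supset\cdots$, one of each generation, which shrink to $x$ by (i). Then $T\setminus\{x\}$ is the increasing union of the connected sets $T\setminus B_{\alpha_k}$, so $x$ is a leaf. The rest of (ii) holds because each endpoint of a stem is either a leaf or its base, and the base is interior to the parent.

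The first claim of (iii) follows from Lemma \ref{lem:ray}, unless $\gamma=\rho$ and $[p_\alpha,q]\supset[o,q]$. In that case $\diam[p_\alpha,q]\geq1/16\geq s(\alpha)/16$. For the second claim, consider $B_\alpha$ and the two branches at $p_\alpha$ that contain the endpoints of $\gamma$. If the endpoint is a leaf, the first claim applies. If it is $p_\gamma$, the branch contains the connected set $T\setminus B_\gamma\supset\rho$, and so has diameter at least $1/16$.
\end{proof}

\section{Semi-geodesic models}\label{sec:model}

A \emph{length} on $T$ is a measure $\mu$ obtained by putting on each stem a finite Borel measure that has no atoms and is positive on nondegenerate subarcs.

\begin{definition}
A length $\mu$ is \emph{$\delta$-sparse} if, for every stem $\gamma$ and all children $\alpha,\beta$ of $\gamma$,
\begin{align}
\mu(\alpha)&\leq\delta\,\mu[p_\alpha,q] &&\text{for both endpoints $q$ of $\gamma$,}\label{eq:S1}\\
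\min\{\mu(\alpha),\mu(\beta)\}&\leq\delta\,\mu[p_\alpha,p_\beta] &&\text{if $p_\alpha\neq p_\beta$.}\label{eq:S2}
\end{align}
\end{definition}

\begin{rem}\label{rem:sparse}
Every tree carries a $\delta$-sparse length, for every $\delta>0$. Once $\mu$ is defined on $\gamma$, list the children $\alpha_1,\alpha_2,\dots$ of $\gamma$. Choose $\mu(\alpha_j)>0$ so small that $\mu(\alpha_j)\leq\delta\mu[p_{\alpha_j},q]$ whenever $q\neq p_{\alpha_j}$ is an endpoint of $\gamma$ or the base of an earlier child. These are finitely many conditions.
\end{rem}

The main result of this section says that sparse trees can be drawn with straight stems.

\begin{prop}\label{prop:model}
Given $m\geq2$ and $\epsilon>0$, there is $\delta=\delta(m,\epsilon)\in(0,1/2)$ with the following property. If $T$ has valence at most $m$ and $\mu$ is a $\delta$-sparse length on $T$, then there is a branch-orientation-preserving embedding $g:T\to\C$ that maps each stem onto a line segment and satisfies
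\begin{equation}\label{eq:bilip}
\tfrac1{2m}\,\mu[x,y]\leq|g(x)-g(y)|\leq\mu[x,y]\qquad\text{for all }x,y\in T.
\end{equation}
The tree $g(T)$ is semi-geodesic with constant $2m$, and $\dim_Hg(T)<1+\epsilon$.
\end{prop}

The proof rests on the observation that an arc leaving the base of a stem spends almost all of its length on that stem.

\begin{lem}\label{lem:first}
Let $\mu$ be $\delta$-sparse with $\delta\leq1/2$. If $\alpha\neq\rho$ is a stem and $x\in B_\alpha$, then
\[ \mu([p_\alpha,x]\setminus\alpha)\leq2\delta\,\mu([p_\alpha,x]\cap\alpha)\qquad\text{and}\qquad\mu[p_\alpha,x]\leq2\mu(\alpha). \]
\end{lem}

\begin{proof}
The arc $[p_\alpha,x)$ runs along a finite or infinite sequence of stems $\alpha=\alpha_0,\alpha_1,\dots$, each a child of the one before. Let $t_j$ be the length it spends on $\alpha_j$. By \eqref{eq:S1},
\[ t_{j+1}\leq\mu(\alpha_{j+1})\leq\delta\mu[p_{\alpha_j},p_{\alpha_{j+1}}]=\delta t_j. \]
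Summing the geometric series gives both bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Put $d=1+\epsilon/2$. Choose $\delta\leq1/(10m)$ so that $4m\delta^d\leq1-2^{1-d}$.

\emph{Step 1: the map.} Send $\rho$ onto a line segment, with $\mu$ as arclength. Suppose that $g$ has been defined on a stem $\gamma$, and let $p$ be an interior point of $\gamma$. At most $m-2$ children have base $p$. On each side of $g(\gamma)$ there are $m-1$ directions whose angle with $g(\gamma)$ is a multiple of $\pi/m$. We can therefore give these children distinct directions of this kind so that, together with the two directions along $g(\gamma)$, they have the cyclic order of the corresponding branches at $p$. Send each child onto the segment that leaves $g(p)$ in its direction, again with $\mu$ as arclength.

If $x$ lies on no stem, then $[o,x)$ has finite length by Lemma \ref{lem:first}, and we define $g(x)$ as the limit of $g$ along it. The upper bound in \eqref{eq:bilip} is clear.

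\emph{Step 2: the lower bound.} Let $x\neq y$ and $L=\mu[x,y]$; note that $0<L<\infty$. Let $\gamma$ be a stem of least generation that meets $[x,y]$. Then $[x,y]\subset B_\gamma$. Write $[x,y]\cap\gamma=[x',y']$, with $x'$ on the side of $x$. If $x\neq x'$, then $x\in B_\alpha$ for a child $\alpha$ of $\gamma$ with base $x'$, and we put $I=[x,x']\cap\alpha$. Otherwise put $I=\{x\}$. Define $J$ in the same way at $y$. The two children, if both exist, are distinct.

By Lemma \ref{lem:first}, the arc $I\cup[x',y']\cup J$ has length at least $(1-2\delta)L$. If its three pieces are all nondegenerate, then $I$ or $J$ has length at most $\delta L$ by \eqref{eq:S2}, and we discard that piece. We are left with a subarc $[u,v]$ of length at least $(1-3\delta)L$. Its image is one segment, or two segments meeting at an angle of at least $\pi/m$. Hence $|g(u)-g(v)|\geq\sin(\frac{\pi}{2m})\mu[u,v]\geq\mu[u,v]/m$, and
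\[ |g(x)-g(y)|\geq\frac{(1-3\delta)L}{m}-3\delta L\geq\frac{L}{2m}. \]

\emph{Step 3: dimension.} Every child $\alpha$ of a stem $\gamma$ has $\mu(\alpha)\leq\delta\mu(\gamma)$. For $j\geq1$, consider the children with $2^{-j}<\mu(\alpha)/(\delta\mu(\gamma))\leq2^{1-j}$. By \eqref{eq:S2}, any two distinct bases of such children bound an arc of length more than $2^{-j}\mu(\gamma)$. So there are at most $2^j$ bases and at most $m2^j$ such children. Thus
\[ \sum_{\alpha\text{ child of }\gamma}\mu(\alpha)^d\leq\sum_{j\geq1}m2^j\bigl(2^{1-j}\delta\mu(\gamma)\bigr)^d=\frac{2m\delta^d}{1-2^{1-d}}\,\mu(\gamma)^d\leq\tfrac12\mu(\gamma)^d. \]
Consequently the sum of $\mu(\alpha)^d$ over generation $k$ is at most $2^{-k}\mu(\rho)^d$. By Lemma \ref{lem:stems}(ii), for each $k\geq1$ the sets $g(B_\alpha)$ of generation $k$ cover $g(T)$ apart from countably many segments. By Lemma \ref{lem:first}, $\diam g(B_\alpha)\leq4\mu(\alpha)$. Letting $k\to\infty$ gives $\dim_Hg(T)\leq d$.

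\emph{Step 4: conclusion.} Let $\pi_r:T\to T(r)$ be the retraction in (T2). The map $g\circ\pi_r$ is continuous, and by Lemma \ref{lem:first} it differs from $g$ by at most $2\sup\{\mu(\alpha):s(\alpha)<r\}$. This tends to $0$ with $r$, since $\sum_\alpha\mu(\alpha)^d<\infty$. So $g$ is continuous, and by \eqref{eq:bilip} it is an embedding. It preserves cyclic orders by construction.

By \eqref{eq:bilip}, the arc $g([x,y])$ has length at most $\mu[x,y]\leq2m|g(x)-g(y)|$. By Lemma \ref{lem:stems}(ii), every point of $g(T)$ other than a leaf is interior to one of the segments $g(\gamma)$.
\end{proof}

\section{Lengths on quasiconformal trees}\label{sec:length}

In this section $T$ is $C$-bounded turning and has $C$-uniform branch separation. We prove the following.

\begin{prop}\label{prop:length}
For each $\delta\in(0,1/2)$ there are a $\delta$-sparse length $\mu$ on $T$ and a constant $\Lambda=\Lambda(C,\delta)$ such that
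\[ |x-y|\leq|x-z|\quad\Longrightarrow\quad\mu[x,y]\leq\Lambda\,\mu[x,z]. \]
\end{prop}

Put $a=1/(16C)$ and $r_n=(a/5)^n$ for $n\in\mathbb Z$. The \emph{level} $n(\gamma)$ of a stem is the least $n\geq0$ with $r_n\leq s(\gamma)$. The level of a child is at least that of its parent. The tree $T_n=T(r_n)$ is the union of the stems of level at most $n$.

\subsection{Subdividing the stems}

\begin{lem}\label{lem:nets}
Each stem $\gamma$ contains an increasing sequence of finite sets $V_n(\gamma)$, $n\geq n(\gamma)$, such that:
\begin{enumerate}[(i)]
\item $V_n(\gamma)$ contains the endpoints of $\gamma$ and the bases of its children of level at most $n$;
\item if $u,v$ are consecutive points of $V_n(\gamma)$, then $|u-v|\geq ar_n/2$ and $\diam[u,v]\leq r_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $h:\gamma\to[0,1]$ as follows. At the endpoints of $\gamma$ let $h=s(\gamma)$. At any other point let $h$ be the largest size of a child based there, or $0$ if there is none. By Lemma \ref{lem:stems}(i), $h$ is upper semicontinuous. We have
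\begin{equation}\label{eq:sep}
|u-v|\geq a\min\{h(u),h(v)\}\qquad\text{for distinct }u,v\in\gamma.
\end{equation}
Indeed, assume that the right side is positive. If neither point is a leaf, then both are bases, and \eqref{eq:sep} follows from branch separation and Lemma \ref{lem:stems}(iii). If one is a leaf, it follows from bounded turning, together with Lemma \ref{lem:stems}(iii) or the bound $\diam\gamma\geq s(\gamma)/16$.

Let $h_n=\min\{h,r_n\}$. Call $v\in\gamma$ \emph{$n$-admissible} if
\[ |v-q|\geq\tfrac a2h_n(q)\qquad\text{for all }q\in\gamma\setminus\{v\}. \]
An $n$-admissible point is $(n+1)$-admissible. By \eqref{eq:sep}, every point with $h\geq r_n$ is $n$-admissible.

We claim that each $x\in\gamma$ is within $ar_n$ of an $n$-admissible point. Let $v\in\gamma$ maximize $ah_n(v)-|x-v|$. Comparing $v$ with $x$ gives $|x-v|\leq ar_n$. Comparing $v$ with a point $q\neq v$ gives
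\[ |v-q|\geq|x-q|-|x-v|\geq a\bigl(h_n(q)-h_n(v)\bigr). \]
This is at least $\frac a2h_n(q)$ if $h_n(v)\leq h_n(q)/2$. Otherwise \eqref{eq:sep} gives the same bound. So $v$ is $n$-admissible.

Starting from $V_{n(\gamma)-1}(\gamma)=\emptyset$, let $V_n(\gamma)\supset V_{n-1}(\gamma)$ be a maximal set of $n$-admissible points with mutual distances at least $ar_n/2$. A point $q$ with $h(q)\geq r_n$ is $n$-admissible, and is at distance at least $ar_n/2$ from every other $n$-admissible point. By maximality it belongs to $V_n(\gamma)$, which proves (i).

By the claim and maximality, each $x\in[u,v]$ is within $\frac32ar_n$ of a point of $V_n(\gamma)$. The arc from $x$ to that point contains $u$ or $v$, and has diameter at most $\frac32Car_n<r_n/4$. So the connected set $[u,v]$ is covered by two disks of radius $r_n/4$, and (ii) follows.
\end{proof}

We call the arcs between consecutive points of $V_n(\gamma)$ the \emph{$n$-edges} of $\gamma$. By Lemma \ref{lem:nets}(i), the $n$-edges of all stems of level at most $n$ make $T_n$ into a finite graph: two of them meet at most in a common endpoint.

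\begin{lem}\label{lem:edges}
There is $N=N(C)$ such that the following hold for all $n\geq0$.
\begin{enumerate}[(i)]
\item A set of diameter at most $8Cr_{n-1}$ meets at most $N$ $n$-edges.
\item A stem of level $n$ consists of at most $N$ $n$-edges. An $n$-edge consists of at least $3$ and at most $N$ $(n+1)$-edges.
\item An arc of $T$ that contains no $n$-edge has diameter at most $4r_n$.
\end{enumerate}
\end{lem}

\begin{proof}
In each $n$-edge $E$ choose a point $z_E$ equidistant from the two endpoints, and hence at distance at least $ar_n/4$ from both. For $E'\neq E$, the arc $[z_E,z_{E'}]$ passes through an endpoint of $E$, so $|z_E-z_{E'}|\geq ar_n/(4C)$. Comparing areas gives (i), and (i) gives the upper bounds in (ii). The lower bound holds because $\diam E\geq ar_n/2>2r_{n+1}$.

An arc as in (iii) has at most two pieces outside $T_n$, each of diameter less than $r_n$ by Lemma \ref{lem:stems}(i). Its intersection with $T_n$ contains at most one vertex of the graph, and so lies in at most two $n$-edges.
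\end{proof}

\subsection{Assigning lengths}

\begin{proof}[Proof of Proposition \ref{prop:length}]
\emph{Step 1: the length.} Suppose that the total mass $\mu(\gamma)$ of a stem has been chosen. Share it equally among the $n(\gamma)$-edges of $\gamma$. Then, for each $n\geq n(\gamma)$, let every $n$-edge give a third of its mass to each of its two outer $(n+1)$-edges, and share the last third equally among the inner ones. Each step divides masses by at least $3$, so this defines a measure on $\gamma$ without atoms that is positive on nondegenerate subarcs.

If $v\in V_n(\gamma)$ is interior to $\gamma$, let $w_n(v)$ be the smaller of the masses of the two $n$-edges of $\gamma$ at $v$. We choose the total masses inductively, by
\begin{equation}\label{eq:mass}
\mu(\rho)=1,\qquad\mu(\alpha)=\delta\,w_{n(\alpha)}(p_\alpha)\quad\text{for }\alpha\neq\rho.
\end{equation}

Let $\alpha$ be a child of $\gamma$, and let $q\neq p_\alpha$ be a point of $V_{n(\alpha)}(\gamma)$. Then $[p_\alpha,q]$ contains an $n(\alpha)$-edge at $p_\alpha$, so $\mu(\alpha)\leq\delta\mu[p_\alpha,q]$. By Lemma \ref{lem:nets}(i), we may take for $q$ an endpoint of $\gamma$, or the base of a child $\beta$ with $n(\beta)\leq n(\alpha)$. Thus $\mu$ is $\delta$-sparse.

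\emph{Step 2: adjacent edges.} We claim that the masses of two $n$-edges with a common endpoint $v$ have ratio at most $M=N^2/\delta$. By Lemma \ref{lem:stems}(ii), $v$ is interior to a stem $\gamma$, and each $n$-edge at $v$ belongs to $\gamma$ or to a child with base $v$. Passing to the next level divides the mass of every edge at $v$ by exactly $3$. So we need only examine each of these edges at the first level at which it appears at $v$.

At the first level $k$ with $v\in V_k(\gamma)$, the two $k$-edges of $\gamma$ at $v$ either have equal mass or lie in the same $(k-1)$-edge. So their masses lie between $w_k(v)$ and $Nw_k(v)$. For a child $\alpha$ with base $v$ and $k=n(\alpha)$, the $k$-edge of $\alpha$ at $v$ has mass between $\delta w_k(v)/N$ and $\delta w_k(v)$, by \eqref{eq:mass}. Hence every $n$-edge at $v$ has mass between $\delta w_n(v)/N$ and $Nw_n(v)$, and the claim follows.

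\emph{Step 3: distortion.} Let $|x-y|\leq|x-z|$; we may assume that $x\neq z$. By Lemma \ref{lem:edges}(iii), there is a least $n\geq0$ such that $[x,z]$ contains an $n$-edge $E$, and $\diam[x,z]\leq4r_{n-1}$. (For $n=0$ this holds because $\diam T=1$.) By bounded turning, the continuum $A=[x,y]\cup[x,z]$ has diameter at most $8Cr_{n-1}$. So it meets at most $N$ $n$-edges. Their union is connected, since $A\cap T_n$ is connected. By Step 2, each of them has mass at most $M^N\mu(E)$. In particular,
\[ \mu([x,y]\cap T_n)\leq NM^N\mu(E). \]

The rest of $[x,y]$ has at most two components. Each lies in a component $B_\alpha$ of $T\setminus T_n$, and has length at most $4\mu(\alpha)$ by Lemma \ref{lem:first}. Since $A$ is connected and meets both $B_\alpha$ and $T_n$, it contains $p_\alpha$. Since $n(\alpha)>n$ and the parent of $\alpha$ has level at most $n$, \eqref{eq:mass} shows that $\mu(\alpha)$ is at most the mass of an $n$-edge containing $p_\alpha$. So $\mu(\alpha)\leq M^N\mu(E)$. Altogether,
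\[ \mu[x,y]\leq(N+8)M^N\mu(E)\leq(N+8)M^N\mu[x,z].\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:ext}}\label{sec:proofs}

\subsection{Walking around a finite tree}\label{sec:walk}
Let $S$ be a finite tree. In this section its vertices are its leaves and branch points, and its edges are the arcs between adjacent vertices. Let $\phi$ map $\{|z|>1\}$ conformally onto $\C\setminus S$, with $\phi(\infty)=\infty$. By Carath\'eodory's theorem, $\phi$ extends continuously to the unit circle. Put
\[ \psi(z)=\phi(e^{-iz}),\qquad\operatorname{Im}z\geq0. \]
This is a $2\pi$-periodic quotient map of the closed upper half-plane onto $\C$.

The boundary values of $\psi$ are described by the prime ends of $\C\setminus S$; see \cite[Chapter 2]{Pom92}. As $x\in\R$ runs through a period, $\psi(x)$ \emph{walks around} $S$. That is, it traverses each edge homeomorphically once in each direction, and on reaching a vertex it leaves along the next edge in the cyclic order. The next lemma compares lengths in $\R$ with diameters in $S$.

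\begin{lem}\label{lem:modulus}
Suppose that $S$ is $C$-bounded turning. Let $I,J\subset\R$ be adjacent compact intervals with $|I|+|J|\leq2\pi$.
\begin{enumerate}[(i)]
\item If $|I|=|J|$, then $\diam\psi(I)\leq C_1\diam\psi(J)$, where $C_1=C_1(C)$.
\item If $\diam\psi(J)\leq\lambda\diam\psi(I)$, then $|J|\leq C_2|I|$, where $C_2=C_2(C,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the family of upper semicircles centered at the midpoint of $I$, with radii strictly between $|I|/2$ and $(|I|+|J|)/2$. Each of them encloses $I$ and has an endpoint in $J$. They lie in an open half-disk on which $\psi$ is conformal, so
\begin{equation}\label{eq:mod}
\operatorname{mod}\psi(\Gamma)=\operatorname{mod}\Gamma=\frac1\pi\log\Bigl(1+\frac{|J|}{|I|}\Bigr).
\end{equation}

Let $\sigma\in\Gamma$, and let $U$ be the open half-disk below it. The set $\C\setminus(S\cup\psi(\sigma))$ has two components: $\psi(U)$ and an unbounded one. Join the ends of $\psi(\sigma)$ by the (possibly degenerate) arc in $S$ between them. This gives a Jordan curve of diameter at most $(C+1)\diam\psi(\sigma)$. The inside of this curve misses the unbounded component, and is not contained in the nowhere dense set $S$. So it meets, and hence contains, $\psi(U)$. Since $I\subset\overline U$, we get
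\[ \diam\psi(\sigma)\geq b,\qquad\text{where }b=\frac{\diam\psi(I)}{C+1}. \]

Write $\diam\psi(J)=tb$ and fix $w_0\in\psi(J)$. Every curve of $\psi(\Gamma)$ starts within $tb$ of $w_0$ and has diameter at least $b$. If $t<1/2$, it crosses the annulus $\{tb<|w-w_0|<b/2\}$, so
\[ \operatorname{mod}\psi(\Gamma)\leq\frac{2\pi}{\log(1/(2t))}. \]
When $|I|=|J|$, this and \eqref{eq:mod} bound $t$ below by an absolute constant, which proves (i).

For any $t$, every curve of $\psi(\Gamma)$ has length at least $b$ in the disk $\{|w-w_0|\leq(1+t)b\}$. The density $1/b$ on this disk gives $\operatorname{mod}\psi(\Gamma)\leq\pi(1+t)^2$. Together with \eqref{eq:mod}, this proves (ii).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Fix $r\in(0,1]$. The finite trees $S_1=T(r)$ and $S_2=g(S_1)$ are bounded turning with constants $C$ and $2\eta(C)$. Let $\psi_1,\psi_2$ be the maps associated with them in \S\ref{sec:walk}. Since $g$ preserves cyclic orders, it carries the walk around $S_1$ to the walk around $S_2$. So there is an increasing homeomorphism $\tau$ of $\R$ such that
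\[ \psi_2\circ\tau=g\circ\psi_1\ \text{ on }\R,\qquad\tau(x+2\pi)=\tau(x)+2\pi. \]

Let $I,J$ be adjacent intervals with $|I|=|J|\leq\pi$. Lemma \ref{lem:modulus}(i) gives $\diam\psi_1(J)\leq C_1\diam\psi_1(I)$. By \eqref{eq:qsdiam},
\[ \diam\psi_2(\tau(J))\leq2\eta(2C_1)\diam\psi_2(\tau(I)). \]
As $|\tau(I)|+|\tau(J)|\leq2\pi$, Lemma \ref{lem:modulus}(ii) now gives $|\tau(J)|\leq M|\tau(I)|$, where $M=M(C,\eta)$. In particular, the image of an interval of length $\pi$ has length between $2\pi/(1+M)$ and $2\pi$. Hence $|I|/(1+M)\leq|\tau(I)|\leq4|I|$ whenever $|I|\geq\pi$. So $\tau$ satisfies the hypothesis of (Q2) at all scales, with constant $4(1+M)$.

Let $\hat\tau$ be the extension given by (Q2). It commutes with $z\mapsto z+2\pi$, so the formula
\[ F_r\circ\psi_1=\psi_2\circ\hat\tau \]
defines a bijection $F_r$ of $\C$ that equals $g$ on $S_1$. It is a homeomorphism because $\psi_1$ and $\psi_2$ are quotient maps. Outside $S_1$ it is orientation preserving and $K$-quasiconformal, with $K=K(C,\eta)$.

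If $S_2$ is a finite union of line segments, as it is in the proof of Theorem \ref{thm:main}, then (Q3) applied to $F_r^{-1}$ shows that $F_r$ is $K$-quasiconformal on $\C$. In general, each edge of $S_2$ can be straightened by Theorem \ref{thm:Rickman}. So $S_2$ has area zero, and (Q3), applied first near the interior points of the edges and then at the vertices, gives the same conclusion.

All the maps $F_r$ agree with $g$ on $\rho$. By (Q4), a subsequence with $r\to0$ converges to a $K$-quasiconformal homeomorphism of $\C$. The limit equals $g$ on the dense set $\bigcup_rT(r)$, and hence on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta=\delta(m,\epsilon)$ be as in Proposition \ref{prop:model}.

For (1), take any $\delta$-sparse length on $T$, as in Remark \ref{rem:sparse}. Proposition \ref{prop:model} gives a branch-orientation-preserving embedding $g$ whose image has the required properties. Theorem \ref{thm:AM} extends it to a homeomorphism $f$ of $\C$.

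For (2), apply Proposition \ref{prop:model} to the length given by Proposition \ref{prop:length}. If $|x-y|\leq|x-z|$, then by \eqref{eq:bilip},
\[ |g(x)-g(y)|\leq\mu[x,y]\leq\Lambda\mu[x,z]\leq2m\Lambda\,|g(x)-g(z)|. \]
By (Q1), $g$ is $\eta$-quasisymmetric with $\eta$ depending only on $C$, $m$ and $\epsilon$. Theorem \ref{thm:ext} extends it to a $K$-quasiconformal homeomorphism $f$ of $\C$, with $K=K(C,m,\epsilon)$.
\end{proof}

\end{document}
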